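# Optimal Sobolev trace embeddings for measures of arbitrary ball growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianchi, Pick and Slavíková characterized the embeddings $W^mX(\Omega)\to Y(\mu)$ for rearrangement-invariant norms $X,Y$ and $d$-Frostman measures $\mu$ with $d\ge n-m$. For $d<n-m$ they obtained only sufficient conditions. We settle that case for every Frostman measure whose lower density is positive on a set of positive measure. This includes traces on planes, submanifolds and Ahlfors regular sets. We characterize boundedness and compactness, and we identify the optimal target for every $X$. The result holds with $r^d$ replaced by an arbitrary gauge $h(r)$. We also determine the gauges for which a single Hardy inequality suffices.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $1\le m<n$ be an integer, and let $\mu$ be a nonatomic Borel probability measure on $\overline\Omega$. Let $X,Y$ be rearrangement-invariant (r.i.) Banach function norms on $(0,1)$ in the sense of [BS], with associate norms $X',Y'$. For a function $f$ on any measure space, $f^*$ is its nonincreasing rearrangement, $f^{**}(t)=t^{-1}\int_0^tf^*$, and
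$$\|f\|_X:=\big\|f^*|_{(0,1)}\big\|_X .$$
We write $W^mX\to Y(\mu)$ if
$$\|u\|_{Y(\mu)}\le C\sum_{k=0}^m\|\nabla^ku\|_{X(\Omega)}\qquad\text{for all }u\in C^\infty(\overline\Omega).\tag{1.1}$$
The embedding is *compact* if the corresponding unit ball is precompact in $Y(\mu)$. Both properties pass to all of $W^mX(\Omega)$; see the end of Section 3.

### Previous results

Inequality (1.1) was characterized by Kerman and Pick [KP] for Lebesgue measure, and by Cianchi and Pick [CP] for traces on $d$-planes with $d\ge n-m$. The best general results are those of Cianchi, Pick and Slavíková [CPS], for measures with $\mu(B(x,r))\lesssim r^d$.

* Let $d\ge n-m$, and suppose the exponent $d$ is sharp at one point. Then (1.1) is equivalent to the boundedness from $X$ to $Y$ of $f\mapsto\int_{t^{n/d}}^1f(\tau)\tau^{m/n-1}d\tau$.
* Let $d<n-m$ ("slow decay"). Put $p=(n-d)/m$ and
$$Pf(t)=t^{-1/p}\int_0^{t^{n/d}}f(\tau)\tau^{\frac1p-1}d\tau+\int_{t^{n/d}}^1f(\tau)\tau^{\frac mn-1}d\tau.\tag{1.2}$$
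If $P:X\to Z$ is bounded for an r.i. space $Z$, then $W^mX\to Z^{\langle p\rangle}(\mu)$, where $\|u\|_{Z^{\langle p\rangle}}=\|((|u|^p)^{**})^{1/p}\|_Z$. This is [CPS, Theorem 5.1]. It rests on the endpoint embedding $W^mL^{p,1}\to L^p(\mu)$ of Korobkov and Kristensen [KK].

In the slow case, [CPS] shows that the optimal target is not determined by $d$, so any converse needs more information on $\mu$. The authors observe that Hausdorff measure on a $d$-plane "typically" has the weakest targets, and they use it to prove the sharpness of an endpoint result.

Later work treats Orlicz and Lorentz spaces [CPS2], the spaces $Z^{\langle p\rangle}$ [T], conditions for compactness [CM], and extensions of the Korobkov–Kristensen inequality [MPS]. To my knowledge, no necessary and sufficient reduction principle for general $X,Y$ was known when $d<n-m$, even for traces on a line in $\mathbb R^3$. For non-power ball growth I know of results only for special classes of spaces; see [Ma].

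### New results

A *gauge* is a continuous increasing bijection $h$ of $[0,1]$ such that $h(r)/r^n$ is nonincreasing. Thus $h(\theta r)\ge\theta^nh(r)$ for $0<\theta\le1$. Put
$$w(r)=\frac{r^n}{h(r)},\qquad \omega(r)=\frac{h(r)}{r^{n-m}}=\frac{r^m}{w(r)} .$$
No monotonicity of $\omega$ is assumed. We consider two conditions, with $C_\mu\ge1$:
$$\mu(B(x,r))\le C_\mu h(r)\quad\text{for all }x\in\mathbb R^n,\ 0<r\le1,\tag{1.3}$$
$$\liminf_{r\to0}\frac{\mu(B(x,r))}{h(r)}>0\quad\text{on a set of positive $\mu$-measure}.\tag{1.4}$$

Every gauge admits such measures. Indeed, the numbers $N_j=2^{\lfloor-\log_2h(2^{-j})\rfloor}$ have integer ratios $N_{j+1}/N_j\le2^n$. Start from a cube in $\Omega$, keep $N_{j+1}/N_j$ dyadic children of each cube of generation $j$, and divide the mass equally.

For $g\in L^1(0,1)$ and $0<\delta\le1$, define a function of two variables $(s,y)\in\Pi=(0,\infty)\times(0,1)$ by
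$$T_\delta g(s,y)=\sup\big\{\omega(r)\,g^{**}(\max\{s,h(r)\}):\ 0<r\le\delta,\ w(r)\ge y\big\},$$
where $\sup\emptyset=0$. Write $T=T_1$, and set
$$k(\delta)=\sup_{\|g\|_{Y'}\le1}\|T_\delta g\|_{X'},\qquad \varphi(y)=\sup\{\omega(r):0<r\le 1,\ w(r)\ge y\}.$$

**Theorem 1.** *Let $h$ be a gauge and let $\mu$ satisfy (1.3).*

*(a) If $k(1)<\infty$, then $W^mX\to Y(\mu)$, with norm $\lesssim k(1)$. If $k(\delta)\to0$ as $\delta\to0$, the embedding is compact.*

*(b) If $\mu$ also satisfies (1.4), both conditions are necessary. The norm of the embedding is then $\approx k(1)$, with constants independent of $X$ and $Y$.*

*(c) Under (1.4), $W^mX$ embeds into some r.i. space over $\mu$ if and only if $\varphi\in X'$. In that case there is a smallest such space $Y_X$, and*
$$\|g\|_{Y_X'}=\|Tg\|_{X'} .$$

Consequently, an embedding that holds for one measure satisfying (1.3) and (1.4) holds for every measure satisfying (1.3). In particular, a $d$-plane has the weakest target among $d$-Frostman measures for *every* $X$.

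For slowly decaying powers the criterion is one-dimensional.

**Theorem 2.** *Let $0<d<n-m$, $p=(n-d)/m$ and $q=p/(p-1)$. Let $\mu$ satisfy (1.3) and (1.4) with $h(r)=r^d$. Put*
$$\Theta g(t)=\Big(\frac1t\int_{t^{d/n}}^\infty g^{**}(s)^q\,ds\Big)^{1/q},\qquad 0<t<1 .$$
*The following are equivalent:*

1. *$W^mX\to Y(\mu)$;*
2. *$\|\Theta g\|_{X'}\lesssim\|g\|_{Y'}$ for all $g$;*
3. *there is an r.i. space $Z$ such that $P:X\to Z$ is bounded and $Z^{\langle p\rangle}\subset Y$.*

*A target exists if and only if $t^{-1/q}\in X'$, and the optimal one satisfies $\|g\|_{Y_X'}\approx\|\Theta g\|_{X'}$. The embedding is compact if and only if*
$$\lim_{\tau\to0}\ \sup_{\|g\|_{Y'}\le1}\|\chi_{(0,\tau)}\Theta g\|_{X'}=0.\tag{1.5}$$

The implication (3)⇒(1) is the theorem of [CPS] quoted above. Theorem 2 supplies its converse.

The last result identifies what replaces the threshold $d\ge n-m$ for a general gauge. Let
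$$Hf(s)=\int_{h^{-1}(s)^n}^1f(t)\,t^{\frac mn-1}dt,$$
and consider the condition that, for some $C_0\ge 1$,
$$\omega(r)\le C_0\max\big\{\omega(\ell):\ (w(r)h(R))^{1/n}\le\ell\le R\big\}\qquad(0<r\le R\le1).\tag{1.6}$$

**Theorem 3.** *Let $\mu$ satisfy (1.3) and (1.4). The norm of the embedding $W^mX\to Y(\mu)$ is comparable to $\|H\|_{X\to Y}$, uniformly in $X$ and $Y$, if and only if (1.6) holds.*

### Method

The method has a parallel in Mihula's work on optimal norms for Hardy operators [M]. There an optimal norm is obtained by duality, and in general it contains a supremum over all equimeasurable functions. That supremum is removed by means of a supremum operator, which majorizes the adjoint Hardy operator by a monotone function.

Sections 5.3 and 6 use tools from [M], and the proof of Theorem 1 resembles this scheme. The associate of the optimal trace norm is a supremum, over rearrangements of $g$, of the norm of a fractional maximal function of $g\mu$ (Section 3). We remove that supremum using $T$, which is a supremum of Hardy averages and is monotone in each of two variables (Section 4). The second variable records the thickness of a neighbourhood of the support of $\mu$. For $h(r)=r^n$, the operator $T$ reduces to the one in the rearrangement inequality of [CKOP].

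## 2. Preliminaries

We use the following standard facts from [BS].

* Let $C\ge1$. If $f^{**}\le Cg^{**}$ on $(0,1)$, or $f^*(t)\le g^*(t/C)$ on $(0,1)$, then $\|f\|_X\le C\|g\|_X$. In particular, $\|\cdot\|_X$ is subadditive and is not increased by mollification.
* If $fg$ vanishes outside a set $K$, then $\int|fg|\le\max\{1,|K|\}\|f\|_X\|g\|_{X'}$. Also $\|1\|_X\|1\|_{X'}=1$.

Balls are open. For a measure $\nu\ge0$ and $0\le b<n$, put
$$M_b^\delta\nu(x)=\sup_{0<r\le\delta}r^{b-n}\nu(B(x,r)),$$
and let $M_b\nu$ be the supremum over all $r>0$. These functions are lower semicontinuous. The Riesz–Wiener–Herz theorem [BS, Ch. 3, Theorem 3.8] states that
$$(M_0f)^*\approx f^{**}\qquad\text{for }0\le f\in L^1_{\rm loc}(\mathbb R^n).\tag{2.1}$$
For $b>0$ we have $M_b^\rho\nu(z)\le\int_{|z-\xi|<\rho}|z-\xi|^{b-n}d\nu(\xi)$. Fubini's theorem gives
$$\int_{B(x,R)}M_b^\rho\nu\,dz\lesssim\rho^b\,\nu(B(x,R+\rho)).\tag{2.2}$$

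The next lemma is a variant of the classical Coifman–Rochberg argument.

**Lemma 4.** *Let $\nu$ be a finite measure.*

*(i) $M_1(M_j\nu)\lesssim M_{j+1}\nu$ for $1\le j<m$.*

*(ii) $M_0(M_m^\delta\nu)\lesssim M_m^{2\varepsilon}\nu+(\delta/\varepsilon)^mM_m\nu$ for $0<\delta\le\varepsilon$.*

*Proof.* Fix $B=B(x,R)$.

(i) On $B$ we have $M_j\nu\le M_j^R\nu+CR^{-1}M_{j+1}\nu(x)$. Integrate over $B$, multiply by $R^{1-n}$, and use (2.2).

(ii) If $R\le\delta$, then $M_m^\delta\nu\le M_m^R\nu+CM_m^{2\delta}\nu(x)$ on $B$. By (2.2), the mean of $M_m^\delta\nu$ over $B$ is $\lesssim M_m^{2\delta}\nu(x)$.

If $R>\delta$, then (2.2) bounds this mean by $C(\delta/R)^mR^{m-n}\nu(B(x,2R))$. This is $\lesssim M_m^{2\varepsilon}\nu(x)$ for $R\le\varepsilon$, and $\lesssim(\delta/\varepsilon)^mM_m\nu(x)$ for $R>\varepsilon$. ∎

**Lemma 5.** *For a finite measure $\nu$ and $u\in C_c^\infty(\mathbb R^n)$,*
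$$\int|u|\,d\nu\lesssim\int|\nabla^mu|\,M_m\nu\,dx .$$

*Proof.* For $m=1$ this is the weighted Meyers–Ziemer inequality [MZ], [BMOPR]. We recall its proof, which works for locally finite $\nu$.

For a.e. $\tau>0$, the bounded open set $E=\{|u|>\tau\}$ has smooth boundary. Each point of $E$ is the centre of a ball $B$ with $|E\cap B|=|B|/2$. Choose disjoint such balls $B_i$, of radii $r_i$, with $E\subset\bigcup5B_i$. The relative isoperimetric inequality gives $\mathcal H^{n-1}(\partial E\cap B_i)\gtrsim r_i^{n-1}$. Also $\nu(5B_i)\le(6r_i)^{n-1}\inf_{B_i}M_1\nu$. Hence
$$\nu(E)\lesssim\int_{\partial E}M_1\nu\,d\mathcal H^{n-1}.$$
Integrate in $\tau$ and use the coarea formula.

To pass from order $j$ to order $j+1$, apply the first-order case to the derivatives of $u$ of order $j$ and the measure $M_j\nu\,dx$. Then use Lemma 4(i). ∎

The hypothesis of the next lemma immediately gives $(M_m^\delta\nu)^*\lesssim F^{**}$. The lemma improves this to a double star on the left, which is why no assumption on $X$ is needed later.

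**Lemma 6.** *Let $0\le F\in L^1(\mathbb R^n)$. Suppose that $r^m\nu(B(x,r))\le\int_{B(x,2r)}F$ for all $x$ and all $r\le\delta$. Then $(M_m^\delta\nu)^{**}\lesssim F^{**}$.*

*Proof.* Fix $t>0$. Put $\lambda=(M_0F)^*(t)$ and $U=\{M_0F>\lambda\}$. Then $U$ is open, $|U|\le t$, and $M_m^\delta\nu\lesssim\lambda$ outside $U$.

Choose disjoint balls $B_i=B(x_i,r_i)$, with $r_i=\operatorname{dist}(x_i,U^c)$, such that $U\subset\bigcup5B_i$. A ball of radius $R\ge r_i$ that meets $5B_i$ lies in a ball of radius $8R$ centred in $U^c$. So the mean of $F$ over it is $\lesssim\lambda$. With $\rho=\min\{\delta,r_i\}$, it follows that
$$M_m^\delta\nu\le C\lambda+M_m^\rho\nu\quad\text{on }5B_i.$$
Cover $6B_i$ by balls of radius $\rho$, centred in $6B_i$, whose doubles have bounded overlap. By (2.2) and the hypothesis,
$$\int_{5B_i}M_m^\rho\nu\lesssim\rho^m\nu(6B_i)\lesssim\int_{8B_i}F\lesssim\lambda|B_i| .$$
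Summing gives $\int_UM_m^\delta\nu\lesssim\lambda t$. Hence $\int_EM_m^\delta\nu\lesssim\lambda t$ whenever $|E|=t$. Finally, $\lambda\lesssim F^{**}(t)$ by (2.1). ∎

## 3. A criterion for arbitrary measures

Fix a ball $B_0$ containing the $2$-neighbourhood of $\Omega$, and a cutoff $\zeta\in C_c^\infty(B_0)$ equal to $1$ near $\overline\Omega$. For $0<\delta\le1$, let
$$D_\delta u=(\delta^{j-m}\nabla^ju)_{j=0}^m,\qquad \mathcal B_\delta=\{u\in C_c^\infty(B_0):\|D_\delta u\|_X\le1\}.$$
Then $\mathcal B_\delta\subset\mathcal B_1$ and $|D_\delta(\zeta u)|\lesssim|D_\delta u|$.

Stein's extension operator $\mathcal E$ is bounded on $W^{m,1}$ and $W^{m,\infty}$. By the DeVore–Scherer formula for the $K$-functional of this couple [DS], it satisfies $|D_1\mathcal Eu|^{**}\lesssim|D_1u|^{**}$. Cutting off and mollifying shows that the unit ball in (1.1) lies in the uniform closure, on $\overline\Omega$, of $C\mathcal B_1$, with $C$ independent of $X$. So both boundedness and compactness can be tested on $\mathcal B_1$.

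**Proposition 7.** *For every finite measure $\nu\ge0$ on $\overline\Omega$,*
$$\sup_{u\in\mathcal B_\delta}\int|u|\,d\nu\approx\|M_m^\delta\nu\|_{X'} ,$$
*with constants depending only on $n$, $m$ and $\Omega$.*

For $X=L^1$ this is essentially the theorem of Maz'ya and Meyers–Ziemer [Ma], [MZ]. For $X=L^p$ with $1<p<\infty$ it corresponds to the Muckenhoupt–Wheeden theorem [MW].

*Proof. Upper bound.* Take a partition of unity $\psi_i$ subordinate to boundedly overlapping balls $B_i$ of diameter $\delta$, with $|\nabla^j\psi_i|\lesssim\delta^{-j}$. On $B_i$ we have $M_m(\nu|_{B_i})\le M_m^\delta\nu$. Apply Lemma 5 to $\psi_iu$ and $\nu|_{B_i}$, and sum over $i$:
$$\int|u|\,d\nu\lesssim\int|D_\delta u|\,M_m^\delta\nu\,dx.\tag{3.1}$$
Hölder's inequality gives the upper bound.

*Lower bound.* Let $N<\infty$ be the supremum. Using $\zeta$, we get $|\int u\,d\nu|\lesssim N\|D_\delta u\|_X$ for all $u\in C_c^\infty(\mathbb R^n)$. By the Hahn–Banach theorem there is a functional $\Lambda$ on vector-valued $C_c(\mathbb R^n)$ such that
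$$\Lambda(D_\delta u)=\int u\,d\nu,\qquad|\Lambda(f)|\lesssim N\|f\|_X .$$
Since $\|f\|_X\le\|1\|_X\|f\|_\infty$, the functional $\Lambda$ is a finite vector measure.

Let $\eta_\varepsilon$ be an even mollifier. Put $F_\varepsilon=|\Lambda*\eta_\varepsilon|\in L^1$ and $\nu_\varepsilon=\nu*\eta_\varepsilon$. For bounded, compactly supported $f$ we have $|\Lambda(f*\eta_\varepsilon)|\lesssim N\|f\|_X$. Therefore $\|F_\varepsilon\|_{X'}\lesssim N$. Moreover,
$$\int u\,d\nu_\varepsilon\le\int|D_\delta u|F_\varepsilon .$$
For $r\le\delta$, take a bump $u\ge0$ that equals $1$ on $B(x,r)$, is supported in $B(x,2r)$, and satisfies $|D_\delta u|\lesssim r^{-m}$. This gives
$$r^m\nu_\varepsilon(B(x,r))\lesssim\int_{B(x,2r)}F_\varepsilon .$$
By Lemma 6, $\|M_m^\delta\nu_\varepsilon\|_{X'}\lesssim N$. Since $M_m^\delta\nu\le\liminf_{\varepsilon\to0}M_m^\delta\nu_\varepsilon$, the Fatou property completes the proof. ∎

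**Theorem 8.** *Let $\mu$ be any nonatomic Borel probability measure on $\overline\Omega$, and put*
$$\kappa(\delta)=\sup_{\|g\|_{Y'(\mu)}\le1}\|M_m^\delta(|g|\mu)\|_{X'} .$$
*The norm of the embedding $W^mX\to Y(\mu)$ is $\approx\kappa(1)$. The embedding is compact if and only if $\kappa(\delta)\to0$ as $\delta\to0$.*

*Proof.* Proposition 7 and the identity $Y''=Y$ give
$$\sup_{u\in\mathcal B_\delta}\|u\|_{Y(\mu)}\approx\kappa(\delta).\tag{3.2}$$
This proves the first claim.

Suppose $\kappa(\delta)\to0$. Take $\psi\in C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,m$. Let $\psi_\delta=\delta^{-n}\psi(\cdot/\delta)$. For $u\in\mathcal B_1$, Taylor's formula gives $\|D_\delta(u-u*\psi_\delta)\|_X\lesssim1$. Multiplying by $\zeta$ and using (3.2), we obtain
$$\|u-u*\psi_\delta\|_{Y(\mu)}\lesssim\kappa(\delta).$$
For fixed $\delta$, the functions $u*\psi_\delta$ are bounded in $C^1$, hence precompact in $C(\overline\Omega)$. So $\mathcal B_1$ is totally bounded in $Y(\mu)$.

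Conversely, suppose $\mathcal B_1$ is precompact but $\kappa(\delta)\not\to0$. By (3.2) there are $\delta_j\to0$ and $u_j\in\mathcal B_{\delta_j}$ with $u_j\to v\ne0$ in $Y(\mu)$. For every smooth $\psi$ with $|\psi|\le1$, the Leibniz rule gives
$$|D_1(\psi u_j)|\le(1+C_\psi\delta_j)|D_{\delta_j}u_j| .$$
Thus $\psi v$ lies in the $Y(\mu)$-closure of $2\mathcal B_1$, which is compact in $L^1(\mu)$. By approximation, this compact set contains $\chi_Ev$ for every Borel set $E$. But $|v|\mu$ is nonatomic, so there are sets $E_i$ with $\int_{E_i\triangle E_j}|v|\,d\mu=\frac12\|v\|_{L^1(\mu)}$ for all $i\ne j$. This is a contradiction. ∎

*Nonsmooth functions.* If (1.1) holds, then $W=M_m^1\mu\in X'$. Let $f\in X$ have bounded support, and put $f_\varepsilon=f*\eta_\varepsilon$. For every $\tau\in(0,1)$, the Hardy–Littlewood inequality and Hardy's lemma give
$$\int|f_\varepsilon-f|W\le2\int_0^\tau f^*W^*+W^*(\tau)\|f_\varepsilon-f\|_1 .$$
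So the left side tends to $0$ with $\varepsilon$. By (3.1), for every $u\in W^mX(\Omega)$ the mollifications of $\zeta\mathcal Eu$ converge in $L^1(\mu)$. Their limit is the trace of $u$. It satisfies (1.1) by the Fatou property. In the compact case, the traces of a bounded set lie in the closure of a multiple of $\mathcal B_1$.

## 4. Proof of Theorem 1

### 4.1. The upper estimate

**Proposition 9.** *Assume (1.3). For $0\le g\in L^1(\mu)$ and $\lambda>0$,*
$$|\{M_m^\delta(g\mu)>C_\mu\lambda\}|\le C_n\,|\{T_\delta(g^*)>\lambda\}| .$$

*Proof.* Let $K$ be a compact subset of the open set on the left. By the Vitali covering lemma there are disjoint balls $B_1,\dots,B_N$, with radii $\delta\ge r_1\ge\dots\ge r_N$, such that $|K|\le C_n\sum r_i^n$ and
$$\int_{B_i}g\,d\mu>C_\mu\lambda r_i^{n-m}=C_\mu\lambda\,\frac{h(r_i)}{\omega(r_i)} .$$
Put $s_0=0$ and $s_j=\sum_{i\le j}h(r_i)$. The union of the first $j$ balls has $\mu$-measure at most $C_\mu s_j$. Therefore
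$$C_\mu s_j\,g^{**}(s_j)\ge\int_0^{C_\mu s_j}g^*>C_\mu\lambda\sum_{i\le j}\frac{h(r_i)}{\omega(r_i)} .$$
Hence $\omega(r_i)g^{**}(s_j)>\lambda$ for some $i\le j$. For this $i$ we have $h(r_i)\le s_j$ and $w(r_i)\ge w(r_j)$. It follows that $T_\delta(g^*)>\lambda$ on the rectangle
$$(s_{j-1},s_j)\times(0,w(r_j)).$$
These rectangles are disjoint, and the $j$th has area $h(r_j)w(r_j)=r_j^n$. ∎

Thus $\kappa(\delta)\lesssim k(\delta)$, and Theorem 1(a) follows from Theorem 8.

### 4.2. Two auxiliary estimates

For $\Phi\ge0$ on $\Pi$, let $\mathcal A\Phi(s,y)=s^{-1}\int_0^s\Phi(\sigma,y)\,d\sigma$. Then
$$(\mathcal A\Phi)^*\le\Phi^{**}.\tag{4.1}$$
Indeed, $\mathcal A\Psi(s,y)\le\|\Psi(\cdot,y)\|_1/s$ implies $|\{\mathcal A\Psi>\lambda\}|\le\|\Psi\|_1/\lambda$. Apply this to $\Psi=(\Phi-\Phi^*(t))_+$, whose integral is $t(\Phi^{**}(t)-\Phi^*(t))$, and use $\mathcal A\Phi\le\Phi^*(t)+\mathcal A\Psi$.

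Next, let $U\subset\mathbb R^n$ be bounded and open, and put $\varrho(x)=\min\{1,\operatorname{dist}(x,U^c)\}$. Under (1.3),
$$\int_Uw(\varrho(x))\,d\mu(x)\lesssim|U|.\tag{4.2}$$
To see this, write
$$w(\varrho(x))=c_n\int_{B(x,\varrho(x)/2)}\frac{dz}{h(\varrho(x))}.$$
For $z$ in this ball we have $\varrho(x)/2<\varrho(z)<3\varrho(x)/2$. So $z\in U$, $x\in B(z,\varrho(z))$ and $h(\varrho(x))\gtrsim h(\varrho(z))$. By Fubini's theorem, the left side of (4.2) is at most a constant times
$$\int_U\frac{\mu(B(z,\varrho(z)))}{h(\varrho(z))}\,dz\le C_\mu|U| .$$

### 4.3. An extremal arrangement

Assume (1.3) and (1.4). There are a Borel set $E$ with $\mu(E)>0$ and a constant $c>0$ such that
$$\mu(B(x,r))\ge c\,h(r)\qquad(x\in E,\ 0<r\le1).\tag{4.3}$$
By the Lebesgue–Besicovitch density theorem, after decreasing $c$ we can fix $x_0\in E$ with
$$\mu(E\cap B(x_0,r))\ge c\,h(r)\qquad(0<r\le1).\tag{4.4}$$

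Given $g\in L^1(0,1)$, define
$$\tilde g(x)=g^*(h(|x-x_0|))\ \text{ for }|x-x_0|<1,\qquad \tilde g(x)=0\ \text{ otherwise},$$
and let $\nu=\tilde g\mu$. If $|\{g^*>\tau\}|=\sigma$, then $\{\tilde g>\tau\}=B(x_0,h^{-1}(\sigma))$. So (1.3), (4.3) and the layer-cake formula give
$$\|\tilde g\|_{Y'(\mu)}\le C_\mu\|g\|_{Y'},\qquad \nu(B(x_0,r))\ge c\int_0^{h(r)}g^*\quad(0<r\le1).\tag{4.5}$$

**Proposition 10.** *$(T_\delta g)^*\lesssim(M_m^\delta\nu)^{**}$, uniformly in $g$ and $\delta$.*

*Proof.* Define $g_r(s)=g^{**}(h(r))$ for $s<h(r)$, and $g_r(s)=g^*(s)$ for $s\ge h(r)$. The mean of $g_r$ over $(0,s)$ is $g^{**}(\max\{s,h(r)\})$. Hence $T_\delta g\le\mathcal A\Phi$, where
$$\Phi(s,y)=\sup\{\omega(r)g_r(s):0<r\le\delta,\ w(r)\ge y\}.$$
Put $c'=2^{-n}c$. For $\lambda>0$, let $U=\{M_m^\delta\nu>c'\lambda\}$, which is bounded and open. By (4.1), it suffices to prove
$$|\{\Phi>\lambda\}|\lesssim|U|.\tag{4.6}$$
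We use the following observation:
$$r\le\delta\ \text{ and }\ r^{m-n}\nu(B(x,r/2))>c'\lambda\quad\Longrightarrow\quad B(x,r/2)\subset U.\tag{4.7}$$

If $\Phi(s,y)>\lambda$, there is $r\le\delta$ with $w(r)\ge y$ and $\omega(r)g_r(s)>\lambda$. There are two cases.

*Case 1: $s<h(r)$.* By (4.5), $\nu(B(x_0,r/2))\ge c'h(r)g^{**}(h(r))$. Then (4.7) gives $r^n\lesssim|U|$. The point $(s,y)$ lies in the rectangle $(0,h(r))\times(0,w(r)]$, which has area $r^n$. These rectangles are nested, so all points of this case lie in a set of area $\lesssim|U|$.

*Case 2: $s\ge h(r)$.* Here $\omega(r)g^*(s)>\lambda$, so $s<1$. Let $R=h^{-1}(s)\ge r$, and let $x\in E\cap B(x_0,R/2)$. On $B(x,r/2)\subset B(x_0,R)$ we have $\tilde g\ge g^*(s)$. By (4.3),
$$\nu(B(x,r/2))\ge c'h(r)g^*(s).$$
So (4.7) gives $\varrho(x)\ge r/2$, and hence $w(\varrho(x))\ge2^{-n}w(r)\ge2^{-n}y$. By (4.4),
$$c's\le\mu(E\cap B(x_0,R/2))\le\mu\big(\{x\in U:w(\varrho(x))\ge2^{-n}y\}\big).$$
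This bounds $s$ in terms of $y$. Integrating in $y$, we see that all points of this case lie in a set of area $\lesssim\int_Uw(\varrho)\,d\mu$. By (4.2), this is $\lesssim|U|$.

This proves (4.6). ∎

### 4.4. Parts (b) and (c)

By Proposition 10, (2.1) and Lemma 4(ii),
$$\|T_\delta g\|_{X'}\lesssim\|M_m^{2\varepsilon}\nu\|_{X'}+(\delta/\varepsilon)^m\|M_m\nu\|_{X'}\qquad(\delta\le\varepsilon).$$
We have $M_m\nu\le M_m^1\nu+\nu(\mathbb R^n)$ and $\nu(\mathbb R^n)\lesssim\int_{B_0}M_m^1\nu$. Hence $\|M_m\nu\|_{X'}\lesssim\|M_m^1\nu\|_{X'}$. Taking $\varepsilon=\sqrt\delta$ and using (4.5), we obtain
$$k(1)\lesssim\kappa(1),\qquad k(\delta)\lesssim\kappa(2\sqrt\delta)+\delta^{m/2}\kappa(1)\quad(\delta\le1/4).$$
Together with Theorem 8, this proves (b).

For (c), we first show that $y^{1-m/n}\varphi(y)$ is nondecreasing. Note that $\omega=h^{m/n}w^{m/n-1}$. Let $y<y'<1$ and $w(r)\ge y$. If $w(r)\ge y'$, then $\omega(r)\le\varphi(y')$. Otherwise choose $r'>r$ with $w(r')=y'$. Then $\omega(r)\le(y'/y)^{1-m/n}\omega(r')$. This proves the monotonicity.

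Now $T1(s,y)=\min\{1,1/s\}\varphi(y)$, which is $\mathcal A$ applied to $\chi_{(0,1)}(s)\varphi(y)$. By (4.1),
$$\varphi^*\le(T1)^*\le\varphi^{**}\le\tfrac nm\,\varphi\quad\text{on }(0,1).\tag{4.8}$$
By (b), the condition $\varphi\in X'$ is therefore necessary for any embedding.

Conversely, suppose $\varphi\in X'$. The functional $g\mapsto\|Tg\|_{X'}$ is homogeneous, subadditive, monotone and rearrangement invariant, and it has the Fatou property. It is finite at $g=1$ by (4.8). It controls $\|g\|_1$, because the choice $r=1$ gives $Tg\ge\|g\|_1$ on $(0,1)^2$. So it is the associate norm of an r.i. space $Y_X$.

By (a) and (b), $W^mX\to Y(\mu)$ holds if and only if $Y'\subset Y_X'$, that is, if and only if $Y_X\subset Y$. ∎

## 5. Proof of Theorem 2

Here $w(r)=r^{n-d}$ and $\omega=w^{-1/q}$. Hence $\varphi(y)=y^{-1/q}$ and
$$Tg(s,y)=y^{-1/q}g^{**}\big(\max\{s,y^{d/(n-d)}\}\big),\qquad T_\delta g=\chi_{\{y\le\delta^{n-d}\}}Tg .$$

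### 5.1. The rearrangement of $Tg$

Fix $g\ne0$ and $t\in(0,1)$. Put $a=t^{d/n}$, $b=t/a$ and $\lambda=2\Theta g(t)$. Since $sg^{**}(s)$ is nondecreasing,
$$a\,g^{**}(a)^q\le(q-1)\int_a^\infty(g^{**})^q.\tag{5.1}$$
Thus $b^{-1/q}g^{**}(a)\le\lambda$. As $b^{d/(n-d)}=a$, the set $\{Tg>\lambda\}$ lies in $\{y<b\}$.

The part of this set with $s<a$ has area at most $ab=t$. The part with $s\ge a$ is given by $y<(g^{**}(s)/\lambda)^q$, and has area exactly $2^{-q}t$. Therefore
$$(Tg)^*(2t)\le2\Theta g(t)\le(Tg)^*(2^{-q-1}t).$$
Also $\Theta g(t/2)\lesssim\Theta g(t)$, because $g^{**}(s/2)\le2g^{**}(s)$. For $2^{-q-1}\le t<1$ we have $\Theta g(t)\lesssim\|g\|_1\le(Tg)^*(t)$. Together these estimates give
$$(Tg)^*\approx\Theta g\quad\text{on }(0,1).\tag{5.2}$$
Theorem 1 now yields (1)⇔(2), the existence criterion, and the formula for $Y_X$.

### 5.2. Compactness

We show that (1.5) is equivalent to $k(\delta)\to0$. Taking $g$ constant shows that either condition implies $t^{-1/q}\in X'$. Hence $\|\chi_{(0,\tau)}\|_{X'}\lesssim\tau^{1/q}$.

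We have $Tg\le T_\delta g+\delta^{m-n}\|g\|_1$. By (5.2), the supremum in (1.5) is $\lesssim k(\delta)+C_\delta\tau^{1/q}$. So $k(\delta)\to0$ implies (1.5).

Conversely, put $N=\delta^{-(n-d)/2}$. The part of $T_\delta g$ with $s\le N$ is supported in a set of area $1/N$, so its norm is $\lesssim\|\chi_{(0,1/N)}\Theta g\|_{X'}$.

The part with $s>N$ is at most $\|g\|_1y^{-1/q}/s$. It exceeds $\lambda$ on a set of area at most $\int_N^\infty(\|g\|_1/(\lambda s))^q\,ds$. Its rearrangement is therefore $\lesssim N^{-1/p}\|g\|_1t^{-1/q}$. So (1.5) implies $k(\delta)\to0$.

### 5.3. The implication (2)⇒(3)

The operator (1.2) has kernel
$$K(t,\tau)=\tau^{\frac mn-1}\min\{1,(\tau^{d/n}/t)^{1/p}\}.$$
This kernel is nonincreasing in $t$ and satisfies $1\le K\le\tau^{-1/q}t^{-1/p}$ on $(0,1)^2$. Let $P'g(\tau)=\int_0^1K(t,\tau)g(t)\,dt$.

By (2), $\tau^{-1/q}\in X'$. Hence $\|g\|_{Z'}=\|P'g^*\|_{X'}$ defines an r.i. norm; its subadditivity follows from Hardy's lemma. By duality and the Hardy–Littlewood inequality, $P:X\to Z$ is bounded. This is the construction of optimal targets used in [M].

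Write $\bar u=((|u|^p)^{**})^{1/p}$. For each $g\in Y'$ we construct a nonincreasing $g_0\ge0$ such that
$$\int_0^1u^*g^*\lesssim\int_0^1\bar u\,g_0\quad\text{for all }u,\qquad P'g_0\lesssim\Theta g.\tag{5.3}$$
Then (2) gives $\int u^*g^*\lesssim\|\bar u\|_Z\|\Theta g\|_{X'}\lesssim\|u\|_{Z^{\langle p\rangle}}\|g\|_{Y'}$, which proves (3).

For $j\ge1$, let $I_j=(2^{-j},2^{1-j})$, and set $V_0=0$ and
$$\gamma_j=2^{-j/q}g^*(2^{-j}),\qquad V_j=\sum_{i\le j}\gamma_i^q,\qquad c_j=V_j^{1/q}-V_{j-1}^{1/q}\le\gamma_j .$$
Define
$$g_0=\sum_jc_j2^{j/q}\chi_{(0,2^{-j})}.$$
Indices with $V_j=0$ contribute nothing and are omitted below.

*First inequality in (5.3).* Put $u_i=\|u^*\|_{L^p(I_i)}$ and $U_j=\|u^*\|_{L^p(0,2^{1-j})}$. Telescoping gives $\sum_{i\ge j}\gamma_i^qV_i^{-2}\le2/V_j$. By Hölder's inequality,
$$\int_0^1u^*g^*\le\sum_iu_i\gamma_i=\sum_j\big(V_j^{2/q}-V_{j-1}^{2/q}\big)\sum_{i\ge j}u_i\gamma_iV_i^{-2/q}\le4\sum_jc_jU_j .$$
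On $(0,2^{-j})$ we have $\bar u\ge2^{(j-1)/p}U_j$. So $\sum_jc_jU_j\le2\int\bar u\,g_0$.

*Second inequality in (5.3).* With $a=\tau^{d/n}$,
$$\tau^{1-\frac mn}P'g_0(\tau)\le\sum_{2^{-j}\le a}2^{-j}g^*(2^{-j})+q\,a^{1/p}\sum_{2^{-j}>a}c_j .$$
The first sum is at most $2ag^{**}(a)$. The second sum equals $(\sum_{2^{-j}>a}\gamma_j^q)^{1/q}$. This is $\lesssim(\int_a^\infty(g^{**})^q)^{1/q}$, because $g^{**}\ge g^*(2^{-j})/2$ on $I_j$. By (5.1),
$$P'g_0(\tau)\lesssim\tau^{\frac mn-1}a^{1/p}\Big(\int_a^\infty(g^{**})^q\Big)^{1/q}=\Theta g(\tau).$$

This proves (2)⇒(3). Since (3)⇒(1) is [CPS, Theorem 5.1], the proof is complete. ∎

**Example.** Let $X=L^p(\log L)^\alpha$, with Young function equivalent to $t^p\log^\alpha(e+t)$. Put $L(t)=\log(e/t)$ and $\beta=\alpha/(p-1)$. Then $\|f\|_{X'}^q\approx\int_0^1(f^*)^qL^{-\beta}$. So a target exists exactly when $\beta>1$. In that case, Fubini's theorem gives
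$$\|\Theta g\|_{X'}^q\approx\int_0^1(g^{**})^qL^{1-\beta} .$$
Hence the optimal r.i. target of $W^mL^p(\log L)^\alpha$ is $L^p(\log L)^{\alpha-p+1}(\mu)$ when $\alpha>p-1$. There is no r.i. target when $\alpha\le p-1$.

## 6. Proof of Theorem 3

For $t=\rho^n\in(0,1]$, put
$$Qg(t)=t^{\frac mn-1}\int_0^{h(\rho)}g^*=\omega(\rho)g^{**}(h(\rho)),\qquad Sg(t)=\sup_{t\le\tau\le1}Qg(\tau).$$
By duality and the Hardy–Littlewood inequality,
$$\|H\|_{X\to Y}=\sup_{\|g\|_{Y'}\le1}\|Qg\|_{X'} .$$
We record three facts.

* On a rectangle of area $t$, namely $(0,h(\rho))\times(0,w(\rho))$, we have $Tg\ge Qg(t)$. Hence $\|H\|_{X\to Y}\le k(1)$.
* On $[\tau/2,\tau]$ we have $Qg\ge Qg(\tau)/2$. Hence $Sg(t)\le2(Qg)^*(t/3)$, and $\|Sg\|_{X'}\approx\|Qg\|_{X'}$.
* The function $t^{1-m/n}Qg(t)$ is nondecreasing, and therefore so is $t^{1-m/n}Sg(t)$. Hence $(Sg)^{**}\le\frac nmSg$ on $(0,1]$.

**Sufficiency of (1.6).** By Theorem 1 and the first two facts, it suffices to prove $(Tg)^*(Ct)\lesssim Sg(t)$ for $0<t<1$. Fix $g\ne0$ and $t=\rho^n$, and let $\lambda=2C_0^2Sg(t)$. If $Tg(s,y)>\lambda$, then any radius witnessing this is smaller than $\rho$. We split $\Pi$ into three regions.

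*The region $s\le h(\rho)$.* Here $Tg>\lambda$ forces $y\le w(\rho)$. This contributes area at most $t$.

*The region $h(\rho)<s\le1$.* Suppose $Tg(s,y)>\lambda$, and let $R=h^{-1}(s)$. Then
$$\omega(\ell)g^{**}(s)\le Sg(t)\qquad(\rho\le\ell\le R).\tag{6.1}$$
Let $r$ be the largest number in $(0,\rho]$ with $\omega(r)g^{**}(s)\ge\lambda$. Then $y\le w(r)$, and $\omega\le\omega(r)$ on $[r,R]$.

Applying (1.6) twice gives $\ell_1,\ell_2\in[r,R]$ with
$$\ell_1^n\ge w(r)s,\qquad\ell_2^n\ge w(\ell_1)s,\qquad\omega(r)\le C_0^2\,\omega(\ell_2).$$
By (6.1) we must have $\ell_2<\rho$, so $w(\ell_1)<t/s$. On the other hand, $\omega(\ell_1)\le\omega(r)$ implies
$$w(\ell_1)\ge w(r)(\ell_1/r)^m\ge w(r)\big(s/h(r)\big)^{m/n}\ge y\,\big(s/h(\rho)\big)^{m/n}.$$
Thus $y\le(t/s)(h(\rho)/s)^{m/n}$. Integrating over $s>h(\rho)$ shows that this region contributes area at most $nt/m$.

*The region $s>1$.* Here $Tg=\|g\|_1T1$. By (4.8), the rearrangement of this part at $t$ is at most $\frac nm\|g\|_1\varphi(t)$. Condition (1.6) with $R=1$ gives $\|g\|_1\varphi(t)\le C_0Sg(t)$.

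Altogether, $(Tg)^*((2+n/m)t)\lesssim Sg(t)$.

**Necessity of (1.6).** Given $r\le R$, put $t=w(r)h(R)$. Define r.i. norms by
$$\|f\|_{X'}=f^{**}(t),\qquad\|f\|_{Y'}=\|Qf\|_{X'} .$$
Then $\|H\|_{X\to Y}=1$, so the hypothesis and Theorem 1(b) give $k(1)\lesssim1$.

For $g=\chi_{(0,h(R))}$ we have $Tg\ge\omega(r)$ on $(0,h(R))\times(0,w(r))$, a set of area $t$. Therefore
$$\omega(r)\le(Tg)^{**}(t)\lesssim(Qg)^{**}(t)\lesssim Sg(t)=\max_{t^{1/n}\le\ell\le R}\omega(\ell).$$
This is (1.6). ∎

**Examples.** For $h(r)=r^d$, condition (1.6) holds exactly when $d\ge n-m$.

Suppose $h(r)$ is a constant multiple of $r^{n-m}L(r)^\gamma$ near $0$, with $\gamma>0$. Then (1.6) holds although $\omega$ is unbounded, because $\ell^n=w(r)h(R)\lesssim r^m$ implies $L(\ell)\gtrsim L(r)$. Here $\varphi\approx L^\gamma$. So a target exists exactly when $X\subset L(\log L)^\gamma$, and all embeddings are governed by $H$.

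If instead $h(r)$ is a constant multiple of $r^{n-m}\exp(L(r)^\gamma)$ near $0$, with $0<\gamma<1$, then (1.6) fails with $R=1$.
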